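\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\F{\mathcal{F}} \def\N{\mathcal{N}}
\def\lang{\langle} \def\rang{\rangle}

\begin{document}

\begin{center}
{\large {\bf The Conformal Sector of Quantum Gravity Exists Beyond Perturbation Theory and Has A Finite Cosmological Constant}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been argued that a Schwinger-Dyson equation removes the cosmological constant problem, provided that the gravitational path integral can be defined without a cutoff. Here we define that integral for the conformal factor on a four-dimensional torus, with the Riegert action, the Einstein-Hilbert action and the cosmological term all treated non-perturbatively. Earlier rigorous constructions omit the Einstein-Hilbert action. We prove that the cutoff can be removed for either sign of the Newton constant whenever the Riegert coefficient exceeds $49/12$, which covers every matter content. Apart from normal ordering, one explicit counterterm suffices. The limit obeys the Schwinger-Dyson equation and is singular with respect to four-dimensional Liouville theory. The rate at which large universes are suppressed is a renormalization group invariant, equal to the coupling in the action plus a finite multiple of an exact power of the Planck mass.
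\end{abstract}

\section{Introduction}

Summing zero-point energies up to the Planck scale gives a cosmological constant vastly larger than the observed one \cite{weinberg}. Hamada \cite{hamada22} attributes this to the cutoff. In a continuum theory, he argues, the identity
\begin{equation}
 \int [dg]\,\frac{\delta}{\delta g_{\mu\nu}(x)}\,e^{iI}=0
 \label{sd0}
\end{equation}
makes the total energy-momentum tensor vanish, and the cosmological constant is a renormalization group (RG) invariant. This Schwinger-Dyson (SD) equation presupposes that the integral exists. In the high-energy limit of his theory, the nontrivial integral is the one over the conformal factor, weighted by the Riegert action \cite{riegert}, the Einstein-Hilbert (EH) action and the cosmological term.

Antoniadis and Mottola \cite{am} renormalized this model perturbatively, and Hamada and Matsuda \cite{hm} computed an RG invariant cosmological constant at one loop. Without the EH action, the model is four-dimensional Liouville theory \cite{lo}. Following the two-dimensional work \cite{dkrv}, that theory has been constructed rigorously on spheres \cite{cercle} and other manifolds \cite{dhks}, and its semiclassical limit has recently been proved \cite{gks}. In these constructions the interaction is positive, so its Boltzmann factor is bounded. The EH action is unbounded below \cite{ghp}, and its variance diverges even after normal ordering. We know of no non-perturbative construction that includes it.

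In this paper we give one, and derive from it the conformal component of (\ref{sd0}) and an exact form of the cosmological constant. Three ideas are borrowed. Absorbing a divergent interaction into a drift, and estimating the rest by entropy, is the method of Barashkov and Gubinelli for $\phi^4_3$ \cite{bg}. The second-order term solves Polchinski's equation \cite{polchinski} to that order, and the separation of small and large fields goes back to \cite{benfatto}. The new ingredient is Lemma 2, which shows that the quantum volume controls the large-field regions of all scales at once.

\section{Into The Continuum Limit}

We work in Euclidean signature on a fixed flat torus of side $L$, at vanishing Weyl coupling. The traceless tensor field and conformal matter then enter only through the Riegert coefficient \cite{hamada22}
\[
 b=\frac{N_{\rm X}+11N_{\rm F}+62N_{\rm A}}{360}+\frac{769}{180},
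\]
where the $N$'s count scalars, Dirac fermions and gauge fields. Put $Q=\sqrt{2b}$ and $g_{\mu\nu}=e^{2\phi/Q}\delta_{\mu\nu}$. The formal action is
\[
 \int d^4x\,\Bigl[\frac{(\Delta\phi)^2}{16\pi^2}+\kappa\,e^{\beta\phi}\Delta\phi+\Lambda\,e^{\gamma\phi}\Bigr].
\]
Classically $\kappa=3M^2/2Q$ with $M^2=1/8\pi G$. The field $e^{a\phi}$ has weight $h_a=aQ-a^2/2$, and BRST conformal invariance requires $h_\beta=2$ and $h_\gamma=4$ \cite{hamada12}:
\[
 \beta=Q-\sqrt{Q^2-4},\qquad \gamma=Q-\sqrt{Q^2-8}.
\]
We assume $b>49/12$, which always holds since $769/180>49/12$. This is equivalent to $\beta^2<2/3$. Thus $h_{2\beta}=4-\beta^2<4$ and $h_{3\beta}=6-3\beta^2>4$, so that
\begin{equation}
 2\beta<\gamma<3\beta<\gamma':=8/\gamma .
 \label{order}
\end{equation}

To regularize, choose a smooth radial $k\ge0$, supported in the unit ball of $\mathbb R^4$, with $\int k^2=1$. Define $K=k*k$, $\sigma=-\Delta K(0)/2>0$, and
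\[
 \theta(p)=\frac1{8\pi^2}\int_{|p|}^\infty \hat K(q)\,q^3dq,\qquad
 D(z)=\int_0^\infty\bigl[1-K(e^{-s}z)\bigr]ds .
\]
Then $\theta>0$ and $\theta(0)=1$. At cutoff length $\epsilon=e^{-T}$, the nonzero modes of $\phi$ are given the normalized Gaussian measure with propagator $C_T(p)=8\pi^2\theta(\epsilon p)/p^4$. The constant mode is given Lebesgue measure. The volume and the interaction are
\begin{align}
 V_T(f)&=\epsilon^{\gamma^2/2}\int f\,e^{\gamma\phi},\qquad V_T=V_T(1),\qquad U_T=U_T^{\rm EH}+\Lambda V_T,\nonumber\\
 U_T^{\rm EH}&=\int\Bigl[\kappa\,\epsilon^{\beta^2/2}e^{\beta\phi}\bigl(\Delta\phi+\beta\sigma\epsilon^{-2}\bigr)+\lambda_*\kappa^2\epsilon^{\beta^2}e^{2\beta\phi}\Bigr].
 \label{action}
\end{align}
The first term of (\ref{action}) is the normal-ordered EH action. The second is the counterterm, with
\begin{align}
 \lambda_*=\frac1{2\beta^2}\iint dz\,dz'\,e^{-\beta^2D}\Bigl\{&\bigl[\Delta k(z)-\beta^2k(z)\Delta D\bigr]\bigl[\Delta k(z')-\beta^2k(z')\Delta D\bigr]\nonumber\\
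 &-\beta^2k(z)k(z')\Delta^2D\Bigr\},
 \label{lambda}
\end{align}
where $D$ and its derivatives are evaluated at $z-z'$. We write $\lang O\rang_T$ for the integral of $Oe^{-U_T}$, not divided by $\lang1\rang_T$.

These definitions have two exact symmetries. The first is $(L,\epsilon,\phi)\to(sL,s\epsilon,\phi-Q\log s)$ at fixed couplings. Hence no renormalization scale occurs, and we may set $L=10$. The second is
\begin{equation}
 U_T(\phi+a;\kappa,\Lambda)=U_T(\phi;e^{\beta a}\kappa,e^{\gamma a}\Lambda).
 \label{shift}
\end{equation}

Call $O$ \emph{admissible} if it is a continuous, polynomially bounded function of $V$ and of finitely many $\phi(f_i)=\int f_i\phi$ and $V(f_i)$, with $f_i$ smooth, and if it vanishes for $V$ outside a compact subset of $(0,\infty)$. Let $\delta_f$ be the derivative along $\phi\to\phi+sf$, so that $\delta_fV(f')=\gamma V(ff')$.

\paragraph{Theorem.} Let $b>49/12$, and let $\kappa$ and $\Lambda$ be any real numbers.

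\paragraph{I.} There is a nonzero $\sigma$-finite measure $\mu_{\kappa,\Lambda}$, on pairs of a distribution $\phi$ and a positive volume measure, such that
\[
 \lim_{T\to\infty}\lang O\rang_T=\lang O\rang:=\int O\,d\mu_{\kappa,\Lambda}
\]
for every admissible $O$. If $\kappa\neq0$, it is singular with respect to the Liouville measure $\mu_{0,\Lambda}$.

\paragraph{II.} Let $f$ be a trigonometric polynomial, and let $O$ and its first derivatives be admissible. Then $\lang\mathcal E(f)O\rang:=\lim_T\lang(\delta_fU^{\rm EH}_T)O\rang_T$ exists, and
\begin{equation}
 \frac1{8\pi^2}\lang\phi(\Delta^2f)\,O\rang+\lang\mathcal E(f)\,O\rang+\gamma\Lambda\lang V(f)\,O\rang=\lang\delta_fO\rang .
 \label{sd}
\end{equation}

\paragraph{III.} Define the physical cosmological constant as the rate at which large volumes are suppressed, $\Lambda_{\rm cos}=\sup\{s:\lang Ve^{sV}\rang<\infty\}$. Then
\begin{equation}
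 \Lambda_{\rm cos}=\Lambda+\rho_\pm|\kappa|^{\gamma/\beta},
 \label{cos}
\end{equation}
where $\pm$ is the sign of $\kappa$, and $\rho_\pm$ are finite numbers depending only on $b$ and $k$. In particular, $\lang V\rang$ is finite if $\Lambda_{\rm cos}>0$ and infinite if $\Lambda_{\rm cos}<0$.

\section{What The Path Integral Shows}

We first take $\Lambda=1$ and $|\kappa|$ small. The general case will follow from (\ref{shift}). Constants $C$ may change from line to line, but do not depend on $T$, $\kappa$ or the fields. Unmarked norms and inner products of functions on the torus are those of $L^2$.

\subsection*{Separating the scales}

Let $r_t=e^{-t}$ and $k_t(x)=r_t^{-2}k(x/r_t)$. Let $W$ be a cylindrical Wiener process on the torus, with law $\P$ and filtration $\F_t$. Put
\[
 \phi_t=\varphi+\int_0^tk_s*dW_s,\qquad \varphi=c+\varphi'.
\]
Here $c$ has Lebesgue measure, and $\varphi'$ is an independent smooth Gaussian field with propagator $C_0$ and no constant mode. Since $\int_0^Tr_s^4\hat K(r_sp)ds=C_T(p)-C_0(p)$, the field $\phi_T$ is the regularized field of Section 2. We hold $\varphi$ fixed for now, and set $\Gamma=1+\|\varphi'\|_{C^2}$.

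The field seen at scale $r_t$ around $x$ is $\Phi^x_t(z)=\phi_t(x+r_tz)-Qt$. With $S_t(x)=\Phi_t^x(0)$, we have $V_T=r_T^{-4}\int e^{\gamma S_T}$. Define
\begin{align*}
 u_t(x)&=r_t^{-4}e^{\beta S_t(x)}\bigl(r_t^2\Delta\phi_t(x)+\beta\sigma\bigr),\\
 \alpha_t(x,y)&=e^{\beta S_t(x)}\bigl[\Delta k+\beta\bigl(r_t^2\Delta\phi_t(x)+\beta\sigma\bigr)k\bigr]\bigl((x-y)/r_t\bigr).
\end{align*}
The quadratic variations are $d[\phi_t(x)]=dt$ and $d[\phi_t(x),\Delta\phi_t(x)]=-2\sigma r_t^{-2}dt$. Since $h_\beta=2$, the drift in It\^o's formula cancels:
\[
 du_t(x)=r_t^{-6}\int\alpha_t(x,y)\,W(dy,dt).
\]
Next, let $a_t(y)=r_t^{-4}\int\alpha_t(x,y)dx$, and for $t\le T$ let
\[
 w_t(x)=\E\Bigl[\lambda_*r_T^{-4}e^{2\beta S_T(x)}-\frac12\int_t^Tr_s^{-4}a_s(x)^2ds\,\Big|\,\F_t\Bigr].
\]
Then $U_T^{\rm EH}=\int(\kappa u_T+\kappa^2w_T)$. The size of the field is measured by
\[
 \nu_t=e^{\beta S_t}\bigl(1+r_t|\nabla\phi_t|+r_t^2|\Delta\phi_t|\bigr),\qquad n_t(x)=\max_{|y-x|\le r_t}\nu_t(y).
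\]
Clearly $|u_t|\le Cr_t^{-4}n_t$ and $|\alpha_t(x,y)|\le C\nu_t(x)1_{|x-y|\le r_t}$. The choice (\ref{lambda}) gives similar bounds for $w$, proved in Appendix A.

\paragraph{Lemma 1.} We have $\lambda_*>0$ and
\[
 dw_t(x)=\tfrac12r_t^{-4}a_t(x)^2dt+r_t^{-6}\int\alpha'_t(x,y)\,W(dy,dt),
\]
where $|w_t|\le Cr_t^{-4}n_t^2$ and $|\alpha_t'(x,y)|\le Cn_t(x)^21_{|x-y|\le2r_t}$. Both $w_t$ and $\alpha'_t$ converge pointwise as $T\to\infty$.

\subsection*{Absorbing the divergence}

For integers $j\ge0$, put $N_j(x)=\max_{t\in[j,j+1]}n_t(x)$ and $m_j=\min(N_j,1)$. The quantity
\[
 \N_T=\sum_{0\le j\le T}e^{4j}\int m_j^3\,dx
\]
is a weighted count of the large-field cells of all sizes. Let $\chi_t(x)=1$ if $n_s(x)<1$ for all $s\in[\lfloor t\rfloor,t]$, and $\chi_t(x)=0$ otherwise. Define
\[
 A_t(y)=\kappa r_t^{-6}\int\chi_t(x)\alpha_t(x,y)dx,\qquad B_t(y)=\kappa^2r_t^{-6}\int\chi_t(x)\alpha'_t(x,y)dx .
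\]
For $t\in[j,j+1)$ we have $1-\chi_t\le m_j^3$ and
\begin{equation}
 r_t^2|A_t(y)|\le C|\kappa|\,m_j(y),\qquad r_t^2|B_t(y)|\le C\kappa^2r_t^{-4}\int_{|x-y|\le2r_t}m_j(x)^2dx .
 \label{AB}
\end{equation}
H\"older's inequality then gives $\int_0^T\|B\|^2dt\le C\kappa^4\N_T$ and $\int_0^T\!\int|AB|\le C|\kappa|^3\N_T$.

The drift $A$ is independent of $T$ and bounded on finite time intervals. By Girsanov's theorem, the densities
\[
 Z_t=\exp\Bigl(-\int_0^t\lang A,dW\rang-\frac12\int_0^t\|A\|^2ds\Bigr)
\]
define a probability $\P_A$ on path space under which $W^A=W+\int A\,dt$ is a Wiener process. On $\F_T$ we have $e^{-U_T}d\P=e^{-R_T}d\P_A$, where $R_T=U_T+\log Z_T$.

Apply the product rule to $\chi_t(\kappa u_t+\kappa^2w_t)$ and integrate over $x$. The term $\int\lang A,dW\rang$ cancels against $\log Z_T$, leaving
\begin{equation}
 R_T=V_T+\int_0^T\lang B,dW^A\rang+\mathcal R_T+\mathcal T_T,
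 \label{R}
\end{equation}
where $\mathcal T_T=\int(1-\chi_T)(\kappa u_T+\kappa^2w_T)$ and
\begin{align*}
 \mathcal R_T={}&\int dx\Bigl[\chi_0(\kappa u_0+\kappa^2w_0)+\sum_{0<t\le T}(\chi_t-\chi_{t-})(\kappa u_t+\kappa^2w_t)\Bigr]\\
 &+\int_0^Tdt\int dx\Bigl[\tfrac12\bigl(\kappa^2r_t^{-4}\chi_ta_t^2-A_t^2\bigr)-A_tB_t\Bigr].
\end{align*}

For each $x$, the function $\chi_t(x)$ jumps at most twice in $(j,j+1]$. It can do so only if $m_j(x)=1$, and $n_t(x)\le1$ at each jump. If $\chi_t(y)=1$, then $r_t^2|\kappa r_t^{-2}a_t(y)-A_t(y)|$ is at most $C|\kappa|$ times the average of $1-\chi_t$ over $|x-y|\le r_t$. If $\chi_t(y)=0$, then $A_t(y)^2\le C\kappa^2r_t^{-4}(1-\chi_t(y))$. Hence the sum and integrals in $\mathcal R_T$ converge absolutely, with
\begin{equation}
 |\mathcal R_T|\le C|\kappa|(1+\N_T).
 \label{Rbound}
\end{equation}
Also $w_T\ge0$, and $e^{\beta S}y\le e^{\gamma S}+1+y^2$ by (\ref{order}). Therefore
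\begin{equation}
 \mathcal T_T\ge-C|\kappa|(V_T+\mathcal L_T),\qquad \mathcal L_T=r_T^{-4}\int(1-\chi_T)\bigl(1+|r_T^2\Delta\phi_T|^2\bigr).
 \label{Tbound}
\end{equation}

\subsection*{Stability}

The next two lemmas are proved in Appendix B. Both assume that $|\kappa|$ is small.

\paragraph{Lemma 2.} Let $\P_v$ be a probability on $\F_{T+1}$ under which $W^A-\int v\,dt$ is an $\F_t$-Wiener process, where $v$ is adapted and $H=\frac12\E_v\int\|v\|^2dt<\infty$. Then, with $c_+=\max(c,0)$,
\[
 c_+^2+\E_v(\N_T+\mathcal L_T)\le C\bigl(\E_vV_T+H+\Gamma^2\bigr).
\]

\paragraph{Lemma 3.} There are $\delta>0$ and $p>1$ such that $\Sigma=\sum_je^{(4+\delta)j}\int N_j^3dx$ satisfies
\begin{gather*}
 \E_A\Sigma\le Ce^{3\beta c+C\Gamma},\qquad \max_xN_j^3\le C\Sigma e^{-\delta j},\\
 \int_0^\infty\|k_t*A_t\|_\infty dt\le C|\kappa|\bigl(1+\log(1+\Sigma)\bigr),\\
 \|V_T\|_{L^p(\P_A)}\le Ce^{\gamma c+C\Gamma}(1+e^{3\beta c}).
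\end{gather*}

\medskip
At fixed $T$, Young's inequality bounds the negative part of $U^{\rm EH}_T$ by
\begin{equation}
 \varepsilon V_T+C_{T,\varepsilon}\bigl(1+\|\Delta\phi_T\|_\infty^{\gamma/(\gamma-\beta)}\bigr)
 \label{apriori}
\end{equation}
for any $\varepsilon>0$. The exponent is less than 2. Thus the probability $\P_v\propto e^{V_T-2R_T}\P_A$ has a positive density with respect to $\P$, with all moments finite. By martingale representation and Girsanov's theorem, it has the form required in Lemma 2, and $H$ is its entropy relative to $\P_A$ \cite{follmer}. Consequently
\[
 \log\E_Ae^{V_T-2R_T}=\E_v(V_T-2R_T)-H .
\]
The stochastic integral in (\ref{R}) has mean $\E_v\int\lang B,v\rang dt\ge-C|\kappa|(H+\E_v\N_T)$. By (\ref{Rbound}), (\ref{Tbound}) and Lemma 2, the right side is therefore at most
\[
 -(1-C|\kappa|)(\E_vV_T+H)+C|\kappa|\Gamma^2 .
\]
Fix $\vartheta\in(0,1/2]$ so small that $e^{4\vartheta\Gamma^2}$ is integrable over $\varphi'$, which Fernique's theorem allows. For $|\kappa|\le\vartheta/C$, a second use of Lemma 2 gives
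\begin{equation}
 \E_A\,e^{V_T-2R_T}\le\exp\bigl(2\vartheta\Gamma^2-\vartheta c_+^2/C\bigr)\qquad\text{for all }T .
 \label{stable}
\end{equation}

\subsection*{Proof of I}

Under $\P_A$ we have $\phi_T=\varphi+X_T-J_T$, where $X_T=\int_0^Tk_t*dW^A_t$ is Gaussian and $J_T=\int_0^Tk_t*A_tdt$. We use Kahane's theorem \cite{kahane}: for $0<a<\sqrt8$, the measures $e^{aX_T-a^2T/2}dx$ converge weakly, almost surely, to a nonzero measure, and their masses are bounded in $L^p$ for $1\le p<8/a^2$.

By Lemma 3, $J_T$ converges uniformly. Hence $\phi_T(f)\to\phi(f)$ and $V_T(f)\to V(f)$ almost surely, with $V>0$. Lemma 3 also shows that $\E_A\N_\infty<\infty$ and that $\chi_t\equiv1$ for all large $t$. So $\mathcal T_T$ eventually vanishes. By Lemma 1 and dominated convergence, $\mathcal R_T$ converges almost surely and the stochastic integral in (\ref{R}) converges in $L^2$. Thus $R_T$ converges in probability to a finite $R$.

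Suppose that $O$ is continuous and $|O|\le C\min(V,1)e^{V/2}(1+\sum_i|\phi(f_i)|)^m$. Apply H\"older's inequality with exponents $2,8,8$, together with (\ref{stable}) and Lemma 3:
\[
 \|e^{-R_T}O\|_{L^{4/3}(\P_A)}\le C(\Gamma+|c|)^m\,e^{\vartheta\Gamma^2+C\Gamma}\min(1,e^{\gamma c/8})\,e^{-c_+^2/C}.
\]
This gives uniform integrability under $\P_A$, and the bound is integrable over $c$ and $\varphi'$. Hence $\lang O\rang_T\to\int O\,d\hat\mu$, where $\hat\mu$ is $e^{-R}\P_A$ integrated over $\varphi$. Its image under $(\phi,V)$ is $\mu_{\kappa,1}$. The class of $O$ just treated contains all admissible observables and $V$ itself.

For general $(\kappa,\Lambda)$, choose $\Lambda_1>0$ so large that $|\kappa|\Lambda_1^{-\beta/\gamma}$ is small. By (\ref{shift}), the limit exists for $(\kappa,\Lambda_1)$. If $O$ is admissible, so is $Oe^{(\Lambda_1-\Lambda)V}$. The limit therefore exists for $(\kappa,\Lambda)$, and
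\begin{equation}
 \mu_{\kappa,\Lambda}=e^{(\Lambda_1-\Lambda)V}\mu_{\kappa,\Lambda_1}.
 \label{reweight}
\end{equation}

It suffices to prove singularity for $\Lambda=1$ and small $\kappa\ne0$. The product rule for $\chi_tw_t$ and the estimates above show that $\kappa^2\int w_T-\frac12\int_0^T\|A\|^2dt$ converges in probability. On the other hand,
\[
 \int w_T=\lambda_*e^{\beta^2T}\int e^{2\beta(\varphi-J_T)}e^{2\beta X_T-2\beta^2T}dx\to\infty
\]
by Kahane's theorem. Thus $\int_0^\infty\|A\|^2dt=\infty$, and $\log Z_t=-\int\lang A,dW^A\rang+\frac12\int\|A\|^2$ tends to $\infty$ under $\P_A$. Under $\P$, the positive martingale $Z_t$ stays bounded. So $\hat\mu$ is singular with respect to its counterpart at $\kappa=0$. The separating event depends only on the path $(\phi_t)$, which determines $W$ because $\hat k(r_tp)\ne0$ for almost every $t$.

To pass from paths to fields, consider the bridge $\phi_t-(C_t/C_T)\phi_T$, where the multiplier is 1 on the constant mode. It is independent of $\phi_T$ under the Gaussian measure, and weighting by $e^{-U_T(\phi_T)}$ preserves this. The convergence above also holds with a bounded continuous function of finitely many bridge modes inserted. In the limit, the path is therefore obtained from $\phi$ by an independent bridge whose law does not depend on the couplings. The fields $\phi$ for which this path almost surely lies in the separating event carry $\mu_{\kappa,1}$ and are null for $\mu_{0,1}$.

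\subsection*{Proof of II}

At finite $T$, Gaussian integration by parts and translation of the constant mode give
\[
 \bigl\lang\bigl[\phi(C_T^{-1}f)+\delta_fU_T^{\rm EH}+\gamma\Lambda V_T(f)\bigr]O\bigr\rang_T=\lang\delta_fO\rang_T ,
\]
where $C_T^{-1}$ annihilates constants. The integrals converge by (\ref{apriori}). There is no boundary term, because $O$ restricts $V_T$ to a compact subset of $(0,\infty)$. The finitely many Fourier coefficients of $C_T^{-1}f$ tend to those of $\Delta^2f/8\pi^2$. By I, every term other than the EH term converges. Hence that term converges too, and (\ref{sd}) follows.

\subsection*{Proof of III}

Let $\Lambda_c(\kappa)$ be the infimum of those $\Lambda$ for which $\lang V\rang<\infty$. By (\ref{reweight}), $\Lambda_{\rm cos}=\Lambda-\Lambda_c(\kappa)$. By (\ref{shift}), $\Lambda_c(e^{\beta a}\kappa)=e^{\gamma a}\Lambda_c(\kappa)$. Equation (\ref{cos}) thus follows once $\Lambda_c$ is known to be finite for small $|\kappa|$. The proof of I gave $\Lambda_c\le1$.

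For a lower bound, take $\Lambda=1$ and use Lemma 2 with $v=0$. The $V_T$ are uniformly integrable by Lemma 3, so $\E_A\N_\infty\le C(\E_AV+\Gamma^2)$. Jensen's inequality, (\ref{R}) and (\ref{Rbound}) give
\[
 \log\E_Ae^{2V-R}\ge(1-C|\kappa|)\,\E_AV-C\Gamma^2\ge-C\Gamma^2 .
\]
This bound is independent of $c$, so $\int_{c>0}e^{2V}d\hat\mu=\infty$. But $\hat\mu(c>0)<\infty$ by (\ref{stable}) and Fatou's lemma. Since $e^{2V}\le e^2+Ve^{2V}$, we get $\lang Ve^{2V}\rang=\infty$, and hence $\Lambda_c\ge-1$. This completes the proof of the theorem.

\section{Further Consequences}

The theorem confirms a central part of the picture in \cite{hamada22}. The coupling $\Lambda$ needs no additive renormalization, and no term of order $\epsilon^{-4}$ reaches $\Lambda_{\rm cos}$. What fluctuations contribute is the finite quantity $\rho_\pm|\kappa|^{\gamma/\beta}$, whose exponent is exact and tends to the classical value 2 at large $b$. The threshold $\Lambda_c$ plays the role of the critical cosmological constant in dynamical triangulations \cite{aj}.

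The counterterm can be checked against perturbation theory. Appendix A shows that $\lambda_*\to8\pi^2$ as $b\to\infty$, for every $k$. In that limit $2\beta$ and $\gamma$ merge, and the counterterm looks like a cosmological term with coefficient $8\pi^2\kappa^2=9\pi^2M^4/b$. This is the leading fixed-point value found in \cite{am}. It is also where $\Lambda/M^4$ stops running according to the one-loop anomalous dimensions of \cite{hm}.

Two qualifications of (\ref{sd0}) emerge. First, (\ref{sd}) holds for every $\Lambda$, so it does not force $\Lambda_{\rm cos}$ to be small. Second, the restriction away from zero volume matters. For $\Lambda>0$ and every cutoff, (\ref{apriori}) and dominated convergence give
\[
 \lang\delta_1U_T\rang_T=-\int dc\,\frac{d}{dc}\,\E\,e^{-U_T}=1 ,
\]
where $\E$ now includes the average over $\varphi'$. The integrated trace of the energy-momentum tensor thus has a boundary contribution from universes of vanishing size. The same universes make $\lang1\rang_T$ infinite.

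Our results concern the Euclidean theory on the torus at zero Weyl coupling. We have proved exact covariance under constant rescalings of the background, but not under local ones, and we have not proved independence of the regulator $k$. The insertion $\mathcal E(f)$ is defined only inside correlation functions. The numbers $\rho_\pm$ remain to be computed, and we do not claim that $\Lambda_{\rm cos}$ coincides with the effective potential of \cite{hm}.

\appendix
\section{More about The Counterterm}

We prove Lemma 1. For a function $\Phi$ on the unit ball, let
\[
 a(\Phi)=\int\bigl[\Delta k+\beta(\Delta\Phi+\beta\sigma)k\bigr]e^{\beta\Phi}dz ,
\]
so that $a_t(x)=a(\Phi_t^x)$. Under $\P$,
\[
 \Phi^x_{t+s}(z)=\Phi^x_t(e^{-s}z)-Qs+\Xi_s(z).
\]
Here $\Xi_s$ is Gaussian, independent of $\F_t$, with covariance $s-D_s(z-z')$, and $D_s$ is the integral defining $D$ cut off at $s$.

Let $\varrho_s$ be the integrand of $a(\Xi_s)$. Put $\xi=(\xi_1,\xi_2)=(e^{\beta\Phi},e^{\beta\Phi}\Delta\Phi)$ with $\Phi=\Phi^x_t$. Its norm in $C^1\times C^0$ on the unit ball is at most $Cn_t(x)$, and
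\begin{align*}
 e^{\beta Qs}a_{t+s}(x)={}&\xi_1(0)\,a(\Xi_s)+\int\bigl[\xi_1(e^{-s}z)-\xi_1(0)\bigr]\varrho_s(z)\,dz\\
 &+\beta e^{-2s}\int\xi_2(e^{-s}z)\,k(z)\,e^{\beta\Xi_s(z)}dz .
\end{align*}
Both $\varrho_s(z)$ and $e^{\beta\Xi_s(z)}$ have second moments at most $Ce^{2\beta^2s}$.

Weighting by $e^{\beta\Xi_s(z)+\beta\Xi_s(z')}$ gives $\Delta\Xi_s(z)+\beta\sigma$ the mean $\beta[\sigma e^{-2s}-\Delta D_s(z-z')]$. The covariance of $\Delta\Xi_s$ is $-\Delta^2D_s$. Since $D_s-D=O(e^{-2s})$ in $C^4$ on bounded sets, comparison with (\ref{lambda}) gives
\[
 \tfrac12e^{-2\beta^2s}\,\E\,a(\Xi_s)^2=\beta^2\lambda_*+O(e^{-2s}).
\]
Using $4-2\beta Q+2\beta^2=\beta^2$, we obtain
\[
 \tfrac12e^{4s}\,\E\bigl[a_{t+s}(x)^2\big|\F_t\bigr]=e^{\beta^2s}\bigl[\beta^2\lambda_*\xi_1(0)^2+e^{-s}q_s(\xi)\bigr],
\]
where the $q_s$ are quadratic forms on $C^1\times C^0$ with uniformly bounded norms. The counterterm contributes $\lambda_*e^{\beta^2(T-t)}\xi_1(0)^2$ to $r_t^4w_t(x)$. The growing terms cancel, and
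\[
 r_t^4w_t(x)=\lambda_*\xi_1(0)^2-\int_0^{T-t}e^{(\beta^2-1)s}q_s(\xi)\,ds .
\]
As $\beta^2<1$, this quadratic form converges in norm when $T\to\infty$.

By definition, $w_t-\frac12\int_0^tr_s^{-4}a_s^2ds$ is a martingale. By the Clark-Ocone formula, $\alpha'_t(x,y)$ is the derivative of the last display with respect to $\Phi$ in the direction $f=k(\cdot-(y-x)/r_t)$. This variation changes $\xi$ by $(\beta f\xi_1,\beta f\xi_2+\xi_1\Delta f)$. The bounds and the convergence follow.

For positivity, weight by $e^{2\beta\Xi_s(0)}$ and let $s\to\infty$. This gives $2\beta^2\lambda_*=\E\,a(\Xi^\circ-2\beta D)^2$, where $\Xi^\circ$ is the centered Gaussian field with covariance $D(z)+D(z')-D(z-z')$. Its support in $C^2$ on the unit ball is a closed linear space that contains this function of $z$ for every $z'\in\mathbb R^4$. Since $D(z)=\log|z|+{\rm const}$ for $|z|\ge2$, letting $z'\to\infty$ shows that the support contains $D$. Hence $0$ lies in the support of $\Xi^\circ-2\beta D$. As $a$ is continuous and $a(0)=\beta^2\sigma\int k>0$, we conclude that $\lambda_*>0$.

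Finally, expand (\ref{lambda}) in $\beta^2$ and integrate by parts. The limit is $-2\int K\Delta^2D$. The Fourier transform of $-\Delta^2D$ is $8\pi^2\theta$, so this equals $-16\pi^2\int_0^\infty\theta\theta'dp=8\pi^2$.

\section{More about Large Fields}

Under $\P_v$, write $\phi_t=\varphi+X_t+I_t-J_t$. Here $X$ is driven by the Wiener process of $\P_v$, $I_t=\int_0^tk_s*v_sds$, and $J$ is as before. The case $v=0$ is $\P_A$. For a process $F$, let
\[
 [F]_i(x)=\sup_{t\in[i,i+1]}\bigl\|(F_t-F_i)(x+r_i\,\cdot\,)\bigr\|_{C^3(|z|\le3)},
\]
and put $\eta_i=[X]_i$ and $d_i=[I]_i$.

The variable $\eta_i(x)$ is independent of $\F_i$. Its law does not depend on $i$ or $x$, by scaling, and has a Gaussian tail, by Fernique's theorem. Equation (\ref{AB}) and the Cauchy-Schwarz inequality give
\begin{equation}
 [J]_i\le C|\kappa|,\qquad \sum_{i\le T}e^{4i}\int d_i^2\,dx\le C\int\|v\|^2dt .
 \label{d}
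\end{equation}

\subsection*{Proof of Lemma 3}

Here $v=0$. Summing the increments over scales gives
\begin{gather*}
 N_j(x)\le\exp\Bigl(\beta S_j(x)+C\Gamma+C\sum_{i\le j}e^{-(j-i)}\eta_i(x)\Bigr),\\
 S_j\le c+\Gamma+X_j-(Q-C|\kappa|)j .
\end{gather*}
The pairs $(X_{i+1}(x)-X_i(x),\eta_i(x))$ are independent and identically distributed. For $s\ge0$ in a bounded range, $\E_Ae^{3\beta(X_{i+1}-X_i)+s\eta_i}\le e^{9\beta^2/2}(1+Cs)$. Therefore
\[
 \E_AN_j(x)^3\le Ce^{3\beta c+C\Gamma}e^{-(h_{3\beta}-C|\kappa|)j}.
\]
Since $h_{3\beta}>4$, this proves the first bound.

If $\max_xN_j$ is attained by $\nu_t(y)$, then $N_j$ takes its maximum throughout the ball of radius $r_{j+1}$ about $y$. This proves the second bound. The third follows from it, because (\ref{AB}) bounds the integral by $C|\kappa|\sum_j\max_xm_j$. Consequently
\[
 V_T\le Ce^{\gamma(c+\Gamma)}(1+\Sigma)^{C|\kappa|}\int e^{\gamma X_T-\gamma^2T/2}dx ,
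\]
and the fourth bound follows from Kahane's theorem and H\"older's inequality.

\subsection*{Proof of Lemma 2}

\paragraph{Step 1: the volume controls the field at every scale.}
Let $\omega(S)=e^{3\beta S}$ for $S\le0$ and $\omega(S)=(1+S)^2$ for $S\ge0$. Define
\[
 \psi(S)=\frac2{\gamma'-\gamma}\int_0^\infty\bigl(e^{-\gamma y}-e^{-\gamma'y}\bigr)\,\omega(S+y)\,dy .
\]
Since $\gamma+\gamma'=2Q$, $\gamma\gamma'=8$ and $3\beta>\gamma$, we have
\begin{gather*}
 4\psi-Q\psi'+\tfrac12\psi''=\omega,\qquad \omega/4\le\psi\le Ce^{\gamma S},\\
 0\le\psi'\le C\min(e^{\gamma S},1+S_+).
\end{gather*}
By (\ref{order}), it follows that $\psi'^2\le C\omega$, and $\psi'y\le C(\omega+y^3)$ for $0\le y\le1$.

Put $\Omega=\int_0^Tdt\,r_t^{-4}\int\omega(S_t)$. It\^o's formula gives
\[
 \int\psi(\varphi)+\E_v\Omega=\E_v\,r_T^{-4}\!\int\psi(S_T)-\E_v\!\int_0^T\!dt\,r_t^{-4}\!\int\psi'(S_t)\,k_t*(v-A).
\]
The first term on the right is at most $C\E_vV_T$. Since $r_t^{-2}\|k_t*v\|\le C\|v\|$, the term with $v$ is at most $\frac14\E_v\Omega+CH$. By (\ref{AB}), $|k_t*A_t|$ is at most $C|\kappa|$ times a local average of $m_{\lfloor t\rfloor}$. The term with $A$ is thus at most $C|\kappa|\E_v(\Omega+\N_T)$. For small $|\kappa|$, we conclude that
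\begin{equation}
 \int\omega(\varphi)+\E_v\Omega\le C\bigl(\E_vV_T+H+|\kappa|\,\E_v\N_T\bigr).
 \label{step1}
\end{equation}

\paragraph{Step 2: cells with a large drift are paid for by entropy.}
Let
\[
 Y_j(x)=\max\Bigl\{1,\ \max_{0\le\ell\le j}e^{-3\ell/2}\eta_{j-\ell}(x)\Bigr\}.
\]
Call $(j,x)$, with $j\le T$, \emph{calm} if
\[
 d_i(x)\le e^{5(j-i)/2}Y_j(x)\ \text{ for all }i\le j,\qquad r_j^2\bigl(\Gamma+|\nabla^2I_j(x)|\bigr)\le Y_j(x).
\]
By (\ref{d}), failures of the first condition satisfy
\[
 \sum_{j\le T}e^{4j}\int Y_j^2\,1_{\rm fail}\le\sum_{i\le j\le T}e^{4j-5(j-i)}\int d_i^2\le C\int\|v\|^2dt .
\]
A failure of the second implies $e^{2j}Y_j<g:=\Gamma+\max_{j\le T}|\nabla^2I_j|$. For these failures, $\sum_je^{4j}1_{\rm fail}\le Cg^2$, and $e^{4j}Y_j^2\,1_{\rm fail}\le g^2$ for each single $j$.

We claim that $\|g\|^2\le C(\Gamma^2+\int\|v\|^2dt)$. The Cauchy-Schwarz inequality in Fourier space gives $\|\nabla^2I_t\|^2\le8\pi^2\int\|v\|^2dt$ for every $t$. Let $I=I_{T+1}$. The multiplier acting on $v_s$ in $\nabla^2(I_j-e^{r_j^2\Delta}I)$ has modulus
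\[
 r_s^2p^2\,\bigl|\hat k(r_sp)\bigr|\,\bigl|1_{s<j}-e^{-r_j^2p^2}\bigr|\le Ce^{-2|s-j|}.
\]
So the squared norms of these differences sum over $j$ to at most $C\int\|v\|^2dt$. Also $\sup_j|e^{r_j^2\Delta}\nabla^2I|$ is bounded by a multiple of the Hardy-Littlewood maximal function of $\nabla^2I$, and the maximal operator is bounded on $L^2$. The claim follows.

\paragraph{Step 3: calm cells are paid for by $\Omega$.}
Let $(j,x)$ be calm, and write $Y=Y_j(x)$ and $\Psi=\Phi_j^x$. For $|z|\le3$,
\[
 |\nabla^2\Psi(z)|\le C\Bigl(Y+\sum_{i<j}e^{-2(j-i)}(\eta_i+1)+\sum_{i<j}e^{-3(j-i)}d_i\Bigr)\le CY .
\]
For the part coming from $I$, we used its second derivative at the center and its third derivatives on the ball. The increments of $\phi$ during $[j,j+1]$ are also at most $CY$ in the scaled $C^3$ norm.

Put $e=\nabla\Psi(0)$. Taylor's formula and $1+|e|\le Ce^{\beta|e|}$ give
\[
 N_j(x)\le\exp\bigl(\beta\Psi(0)+2\beta|e|+CY\bigr).
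\]
On the cap $\{|z|\le3,\ e\cdot z\ge2|e|\}$, whose volume is bounded below, $\Psi(z)\ge\Psi(0)+2|e|-CY$. With $f(S)=\min(e^{3\beta S},1)\le\omega(S)$, we obtain
\begin{equation}
 Y^2m_j(x)^3\le e^{CY}\int_{|z|\le3}f\bigl(S_j(x+r_jz)\bigr)dz .
 \label{cap}
\end{equation}

Let $\ell$ attain the maximum defining $Y$, with $\ell=0$ if $Y=1$. Set $S_t=\varphi$ for $t<0$. For every $t\in[j-\ell-1,j-\ell]$, calmness gives
\[
 S_j(x+r_jz)-S_t(x+r_jz)\le Ce^{5\ell/2}Y\le Ce^\ell\bigl(1+\eta_{j-\ell}(x)\bigr).
\]
Moreover, $\eta_{j-\ell}(x)\ge e^{3\ell/2}$ if $\ell\ge1$. Since $f(S+y)\le e^{3\beta y_+}f(S)$, equation (\ref{cap}) implies
\[
 1_{\rm calm}Y^2m_j(x)^3\le\sum_{\ell=0}^jG_{j,\ell}\int_{j-\ell-1}^{j-\ell}dt\int_{|z|\le3}\omega\bigl(S_t(x+r_jz)\bigr)dz ,
\]
where $G_{j,\ell}$ is $\exp[Ce^\ell(1+\eta_{j-\ell}(x))]$ times the indicator that $\ell=0$ or $\eta_{j-\ell}(x)\ge e^{3\ell/2}$.

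The factor $G_{j,\ell}$ is independent of $\F_{j-\ell}$, and hence of the integral it multiplies. By the Gaussian tail, its mean is at most $C\exp(Ce^{2\ell}-e^{3\ell}/C)$, which is summable against $e^{4\ell}$. Multiply by $e^{4j}\le e^{4\ell+4}r_t^{-4}$, integrate over $x$, and sum over $j$:
\begin{equation}
 \E_v\sum_{j\le T}e^{4j}\int1_{\rm calm}Y_j^2m_j^3\le C\Bigl(\E_v\Omega+\int\omega(\varphi)\Bigr).
 \label{step3}
\end{equation}

\paragraph{Step 4: conclusion.}
For $j=\lfloor T\rfloor$ we have $r_T^2|\Delta\phi_T|\le CY_j+Cr_T^2(\Gamma+|\Delta I_T|)$. Hence
\[
 \mathcal L_T\le Ce^{4j}\int Y_j^2m_j^3+C\Gamma^2+C\int\|v\|^2dt .
\]
Step 2 and (\ref{step3}) now give
\[
 \E_v(\N_T+\mathcal L_T)\le C\Bigl(\E_v\Omega+\int\omega(\varphi)+H+\Gamma^2\Bigr).
\]
Insert (\ref{step1}) and absorb the term $C|\kappa|\E_v\N_T$, which is finite because $\N_T$ is bounded at fixed $T$. This bounds $\E_v(\N_T+\mathcal L_T)$ as claimed. Then (\ref{step1}) gives the same bound for $\int\omega(\varphi)$, which is at least $L^4c_+^2$ by Jensen's inequality. Lemma 2 is proved.

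\end{document}
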